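\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Conventions}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingp}{Proposition}

\begin{document}

\title{Collinear points on EPW sextics and the Voisin filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a double EPW sextic. Bolognesi and Laterveer proved that the zero-cycles on $X$ which change sign under the covering involution are exactly the degree zero cycles in the piece $S_1$ of Voisin's filtration. We give a short proof, based on linear algebra in $\bigwedge^3\C^6$. The point is that six collinear points of the sextic lie on plane sections over which the double cover splits.
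\end{abstract}

\thanks{\textit{2020 Mathematics Subject Classification:} 14C15, 14C25, 14J42}
\keywords{Zero-cycles, hyper-K\"ahler varieties, double EPW sextics, Voisin's filtration}

\maketitle

\section{Introduction}

Let $X$ be a hyper-K\"ahler variety of dimension $2m$. The conjectural Bloch--Beilinson filtration on the Chow groups of $X$ is expected to split. For zero-cycles, Voisin \cite{Vo} has proposed to obtain the splitting from the increasing filtration
\[ S_jA^{2m}(X):=\bigl\langle\, x\in X\ \big\vert\ \dim O_x\ge m-j\,\bigr\rangle\ , \]
where $O_x$ is the orbit of $x$ under rational equivalence. In this picture the $j$-th graded piece is governed by the holomorphic $2j$-forms, so an anti-symplectic involution ought to act on it as $(-1)^j$.

Double EPW sextics are a natural test case. They are hyper-K\"ahler fourfolds given as double covers $\pi\colon X\to Z$ of certain sextics $Z\subset\PP^5$, and their covering involution $\iota$ is anti-symplectic. This note gives a new proof of the following result of Bolognesi and Laterveer \cite[Theorem 3.1]{BL}:

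\begin{nonumbering}[= Theorem \ref{main}]
For every double EPW sextic $X$, the $(-1)$-eigenspace of $\iota$ on zero-cycles is
\[ A^4(X)^-=S_1A^4(X)\cap A^4_{hom}(X)\ . \]
\end{nonumbering}

The statement goes back to a conjecture of Li--Yu--Zhang \cite{LYZ}, who obtained the inclusion ``$\subset$'' for very general $X$. The case where $X$ is birational to the Hilbert square of a K3 surface is due to Laterveer--Vial \cite{LV}.

Write $h$ for the pullback of the hyperplane class. The difficulty is to show that $x-\iota(x)$ lies in $h\cdot A^3(X)$ for every point $x$. In \cite{BL} this comes from a decomposition of the correspondence $\Delta_X-\Gamma_\iota$. That decomposition rests on conics in Gushel--Mukai fourfolds \cite{IM}, Zhang's quadratic relation \cite{Zh}, a Franchetta-type property proven through moduli of stable objects, the Voevodsky--Voisin nilpotence theorem, and specialization from the very general $X$. We replace all of this by one elementary fact:

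\begin{nonumberingp}[= Proposition \ref{six}]
Suppose a line meets $Z$ in six distinct points. These points have lifts $x_1,\dots,x_6\in X$ such that
\[ x_1+\dots+x_6=h\cdot \wt C \]
for some curve $\wt C\subset X$. The same holds, with another curve, after applying $\iota$ to any even number of the $x_i$.
\end{nonumberingp}

Taking differences of these relations isolates $x_1-\iota(x_1)$. The argument applies directly to each $X$. Besides the construction of $X$ and basic intersection theory, the one outside input is the existence of an ample uniruled divisor \cite{CMP}. This is also needed in \cite{BL}, and serves only to identify $h\cdot A^3(X)$ with $S_1A^4(X)$. Related work, and the classical origin of the linear algebra, are discussed in Remark \ref{credit}.

\begin{convention}
The ground field is $\C$. {\bf Chow groups $A^j(\ )$ and $A_j(\ )$ are taken with $\QQ$-coefficients.} On a fourfold $X$, the group $A^4_{hom}(X)$ consists of the zero-cycles of degree zero. The differential of a polynomial map $G$ at a point $v$ is written $dG_v$.
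\end{convention}

\section{Preliminaries}

\subsection{Double EPW sextics: the definition}

Let $V$ be a vector space of dimension $6$, and fix an identification $\bw6V=\C$. The wedge product is then a symplectic form on $\bw3V$. For $v\neq0$, the subspace
\[ F_v:=v\wedge\bw2V=\bigl\{a\in\bw3V\ \big\vert\ v\wedge a=0\bigr\} \]
is Lagrangian. These subspaces form a vector bundle $F$ on $\PP(V)$.

\begin{definition}[O'Grady \cite{OG1}, \cite{OG2}]\label{def}
Let $A\subset\bw3V$ be Lagrangian, and consider the map $F\to A^\vee\otimes\OO_{\PP(V)}$ given by the wedge product. Its determinant is a sextic form $\Phi$, which we assume to be non-zero. The {\em EPW sextic} is
\[ Z:=\{\Phi=0\}=\bigl\{[v]\ \big\vert\ A\cap F_v\ne0\bigr\}\ \subset\ \PP(V)\ . \]
The cokernel of the map is a sheaf $\zeta$ on $Z$. The sheaf $\OO_Z\oplus\zeta(-3)$ has a natural algebra structure, which defines a double cover
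\[ \pi\colon\ X:=\Spec\bigl(\OO_Z\oplus\zeta(-3)\bigr)\ \to\ Z\ , \]
\'etale over the smooth locus $Z^\circ$ of $Z$. We write $\iota$ for the covering involution, and $h:=\pi^\ast c_1(\OO_Z(1))$.
\end{definition}

\begin{theorem}[O'Grady]\label{og}
Assume that $A$ contains no non-zero decomposable vector and that $\dim (A\cap F_v)\le2$ for all $v\neq 0$. Then $Z$ is a sextic whose singular locus is a smooth surface, and $X$ is a hyper-K\"ahler fourfold of $K3^{[2]}$-type.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1 and Section 2]{OG1}.
\end{proof}

By a {\em double EPW sextic} we mean any $X$ for which the conclusion of Theorem \ref{og} holds. In particular $Z=X/\iota$ is normal, and $h$ is ample.

\subsection{Double EPW sextics: the points of the cover}

For $a=v\wedge\omega\in F_v$, the bivector $\omega$ is determined modulo $v\wedge V$. Hence the linear form
\[ \mu_{v,a}\colon\ V\to\C\ ,\qquad w\mapsto v\wedge w\wedge\omega\wedge\omega \]
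depends only on $v$ and $a$. The next lemma restates Definition \ref{def} by means of the well-known formula for the tangent hyperplanes of $Z$ (cf.\ \cite[Section 3]{OG1}).

\begin{lemma}\label{cover}
Let $X$ be a double EPW sextic.

\noindent
(i) For $[v]\in Z^\circ$, the space $A\cap F_v$ is a line. If $a$ generates it, then $\mu_{v,a}$ is a non-zero multiple of $d\Phi_v$.

\noindent
(ii) There is an isomorphism over $Z^\circ$
\[ \pi^{-1}(Z^\circ)\ \cong\ \bigl\{(v,a)\ \big\vert\ [v]\in Z^\circ,\ a\in A\cap F_v,\ \mu_{v,a}=d\Phi_v\bigr\}\big/\,\C^\ast\ , \]
where $c\cdot(v,a)=(cv,c^3a)$. The involution $\iota$ becomes $(v,a)\mapsto(v,-a)$.
\end{lemma}

\begin{proof}
(i) Choose a complement $V_0$ to $\C v$. For $y\in V$ near $v$, the function $\Phi(y)$ is, up to a unit, the determinant of the pairing
\[ M(y)\colon\ \bw2V_0\times A\to\C\ ,\qquad(\omega,a)\mapsto y\wedge\omega\wedge a\ , \]
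which is linear in $y$. As $d\Phi_v\neq0$, the pairing $M(v)$ has corank one. Its two kernels are spanned by $\omega$ and $a$, where $a=v\wedge\omega$ generates $A\cap F_v$. So the adjugate of $M(v)$ is a non-zero multiple of $\omega\otimes a$. Differentiating the determinant, we find that $d\Phi_v$ is a non-zero multiple of $w\mapsto M(w)(\omega,a)=-\mu_{v,a}(w)$.

(ii) Over $Z^\circ$, the sheaf $\zeta$ is the line bundle with fibres $(A\cap F_v)^\vee$. Thus the pairs $(v,a)$ with $a\in A\cap F_v$, taken modulo $\C^\ast$, form the total space of the line bundle dual to $\zeta(-3)$. By Definition \ref{def}, the \'etale cover $\pi^{-1}(Z^\circ)$ is the locus $\{q=1\}$ in this total space, for some nowhere degenerate quadratic form $q$. By (i), the ratio $\kappa(v,a):=\mu_{v,a}/d\Phi_v$ is another such form; it is $\C^\ast$-invariant because both terms have weight $5$. The function $q/\kappa$ on $Z^\circ$ is constant, since $Z$ is normal and projective. Rescaling $a$ by a constant therefore identifies $\{q=1\}$ with $\{\kappa=1\}$.
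\end{proof}

\subsection{The piece $S_1$ of Voisin's filtration}

An orbit $O_x$ is a countable union of closed subvarieties, and $\dim O_x$ is the largest of their dimensions. On a fourfold, $S_1A^4(X)$ is thus spanned by the points whose orbit contains a curve.

\begin{theorem}[Charles--Mongardi--Pacienza \cite{CMP}]\label{cmp}
Let $X$ be a hyper-K\"ahler fourfold of $K3^{[2]}$-type, and $h$ an ample divisor. For some $k>0$, the linear system $\vert kh\vert$ contains a divisor covered by rational curves.
\end{theorem}

\begin{proof}
See the main theorem of \cite{CMP}, and the remark in the introduction of that paper that there are no exceptional components for $K3^{[n]}$-type with $n\le7$.
\end{proof}

The following consequence is also in \cite{CMP}; we include the short argument.

\begin{corollary}\label{S1}
For $X$ and $h$ as in Theorem \ref{cmp}, one has $S_1A^4(X)=h\cdot A^3(X)$.
\end{corollary}

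\begin{proof}
If $O_x$ contains a curve $C$, then $h\cdot C$ is a positive multiple of $x$. Conversely, let $D\in\vert kh\vert$ be covered by rational curves. Rational curves specialize to unions of rational curves, so every point of $D$ lies on one and belongs to $S_1A^4(X)$. For $\gamma\in A^3(X)$, the class $h\cdot\gamma=\frac1kD\cdot\gamma$ is supported on $D$.
\end{proof}

\section{Main result}

In this section we prove:

\begin{theorem}[Bolognesi--Laterveer \cite{BL}]\label{main}
For every double EPW sextic $X$,
\[ A^4(X)^-=S_1A^4(X)\cap A^4_{hom}(X)\ . \]
\end{theorem}

The theorem will follow from a relation between six points:

\begin{proposition}\label{six}
Let $\ell\subset\PP(V)$ be a line meeting $Z$ in exactly six distinct points $z_1,\dots,z_6$. There exist points $x_i\in\pi^{-1}(z_i)$ and a (possibly reducible) curve $\wt C\subset X$ such that
\[ x_1+\dots+x_6=h\cdot\wt C\ \ \ \hbox{in}\ A^4(X)\ . \]
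Such a curve still exists when an even number of the $x_i$ are replaced by $\iota(x_i)$.
\end{proposition}

The curve $\wt C$ will be a lift of a plane section of $Z$, produced by the next lemma. Consider a decomposition $V=U\oplus R$ into subspaces of dimension $3$, a generator $\delta$ of $\bw3U$, and the Lagrangian subspace
\[ T:=\bw2U\wedge V\ \subset\ \bw3V\ . \]
For $0\ne v\in U$, completing $v$ to a basis of $U$ shows that
\begin{equation}\label{T}
v\wedge T=\delta\wedge R\ ,\qquad T\cap F_v=v\wedge U\wedge V\ .
\end{equation}

\begin{lemma}\label{plane}
Assume that $A\cap T$ has dimension $2$, with basis $b_0,b_1$. For $v\in U$, define $\beta_k(v)\in R$ by $v\wedge b_k=\delta\wedge\beta_k(v)$, and set
\[ \rho(v):=\beta_0(v)\wedge\beta_1(v)\ \in\ \bw2R\ . \]
There is a sextic form $G$ on $U$ with the following properties on the open set $\{\rho\ne0\}$.

\noindent
(i) One has $G(v)=0$ if and only if some $a\in A\cap F_v$ is congruent to $v\wedge\rho(v)$ modulo $T$. This element $a=a(v)$ is then unique. As a function of $v$, it is regular and homogeneous of degree $3$.

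\noindent
(ii) If $G(v)=0$, then $\mu_{v,a(v)}\vert_U=dG_v$.
\end{lemma}

\begin{proof}
For all $v\in U$, the vector $n(v):=v\wedge\rho(v)$ is orthogonal to $b_0$ and $b_1$, because $\beta_k(v)\wedge\rho(v)=0$. So $n$ is a cubic map from $U$ to $(A\cap T)^\perp=A+T$. Choose a linear map $\theta\colon A+T\to T$ such that $y+\theta(y)\in A$ for all $y$, and put
\[ t(v):=\theta(n(v))\ ,\qquad G(v):=t(v)\wedge n(v)\ . \]
Now fix $v$ with $\rho(v)\neq0$, and write $n,t,\rho$ for the values at $v$.

(i) The elements of $A$ congruent to $n$ modulo $T$ are the $a=n+t-b$ with $b\in A\cap T$. Such an element lies in $F_v$ if and only if $v\wedge t=v\wedge b$. Write $v\wedge t=\delta\wedge r$ with $r\in R$. The equation for $b$ is solvable exactly when $r$ is in the span of $\beta_0(v),\beta_1(v)$, that is, when $G(v)=-\delta\wedge r\wedge\rho$ vanishes. As $\beta_0(v),\beta_1(v)$ are independent, the solution is unique, and it is regular in $v$ by Cramer's rule. Homogeneity follows from uniqueness.

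(ii) Let $w\in U$, and let a dot denote the derivative at $v$ in the direction $w$. Thus
\[ \dot n=w\wedge\rho+v\wedge\dot\rho\ \in\ A+T\ . \]
We have $n\wedge\dot n=0$ since $\bw4R=0$, and $t\wedge\dot t=0$ since $T$ is isotropic. The isotropy of $A$ gives $(n+t)\wedge(\dot n+\dot t)=0$, which therefore reads $\dot t\wedge n=t\wedge\dot n$. With $a=a(v)=n+t-b$, it follows that
\[ dG_v(w)=2\,t\wedge\dot n=2\,a\wedge\dot n=2\,a\wedge w\wedge\rho\ . \]
Here the second equality uses $n\wedge\dot n=b\wedge\dot n=0$, and the third uses $a\wedge v=0$.

By \eqref{T}, we can write $a=v\wedge(\rho+\tau)$ with $\tau\in U\wedge V$. We have $\rho\wedge\rho=0$ since $\bw4R=0$, and $v\wedge w\wedge\tau\wedge\tau=0$ since $\bw4U=0$. Hence
\[ \mu_{v,a}(w)=2\,v\wedge w\wedge\tau\wedge\rho=2\,a\wedge w\wedge\rho\ . \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
Write $\ell=\PP(L)$, and choose a basis $e,f$ of $L$ with $[f]\notin Z$. The polynomial $p(\lambda):=\Phi(e+\lambda f)$ has degree $6$ and six simple roots $\lambda_i$, and $z_i=[v_i]$ with $v_i:=e+\lambda_if$. Since $d\Phi_{v_i}(f)=p'(\lambda_i)\ne0$, the $z_i$ lie in $Z^\circ$. We start with arbitrary lifts, written as in Lemma \ref{cover}:
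\[ x_i=(v_i,a_i)\ ,\qquad a_i=v_i\wedge\omega_i\ . \]

\smallskip
\noindent
{\it Step 1: choosing the lifts.}
Let $Q:=V/L$. The symmetric form
\[ (\omega,\omega'):=e\wedge f\wedge\omega\wedge\omega' \]
on $\bw2V$ descends to the non-degenerate Pl\"ucker form on $\bw2Q=\bw2V/(L\wedge V)$. We denote images in $Q$ and $\bw2Q$ by a bar. The equalities $a_i\wedge a_j=0$ and $\mu_{v_i,a_i}(f)=d\Phi_{v_i}(f)$ give
\[ (\omega_i,\omega_j)=0\ \ (i\ne j)\ ,\qquad(\omega_i,\omega_i)=p'(\lambda_i)\ . \]
So the $\bar\omega_i$ form an orthogonal basis of $\bw2Q$. For $k\ge0$, set
\[ \eta_k:=\sum_{i=1}^6\frac{\lambda_i^k}{p'(\lambda_i)}\,\omega_i\ ,\qquad
b_k:=\sum_{i=1}^6\frac{\lambda_i^k}{p'(\lambda_i)}\,a_i=e\wedge\eta_k+f\wedge\eta_{k+1}\ \in\ A\ . \]
By Vandermonde, $\bar\eta_0,\dots,\bar\eta_5$ is again a basis. Moreover
\begin{equation}\label{euler}
(\eta_k,\omega_i)=\lambda_i^k\ ,\qquad\hbox{and}\qquad(\eta_j,\eta_k)=\sum_{i=1}^6\frac{\lambda_i^{j+k}}{p'(\lambda_i)}=0\ \ \hbox{if}\ j+k\le4\ ,
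\end{equation}
by the residue theorem for $\lambda^{j+k}d\lambda/p(\lambda)$. Hence
\[ W:=\langle\bar\eta_0,\bar\eta_1,\bar\eta_2\rangle\ \subset\ \bw2Q \]
is a maximal isotropic subspace.

The maximal isotropic subspaces of $\bw2Q$ form two families, which are interchanged by any reflection. One family consists of the subspaces $\bar u\wedge Q$ with $0\neq\bar u\in Q$. Call $(x_1,\dots,x_6)$ {\em admissible} if $W$ is in this family. Replacing $x_i$ by $\iota(x_i)$ changes the sign of $\bar\omega_i$, and so transforms $W$ by a reflection. Consequently admissible lifts exist, and they stay admissible under an even number of such replacements. It remains to construct $\wt C$ for admissible lifts.

\smallskip
\noindent
{\it Step 2: the plane.}
Suppose $W=\bar u\wedge Q$. Then there is a basis $e,f,u,r_0,r_1,r_2$ of $V$ with
\[ \eta_k\equiv u\wedge r_k\mod L\wedge V\qquad(k=0,1,2)\ . \]
Take $U:=\langle e,f,u\rangle$, $R:=\langle r_0,r_1,r_2\rangle$ and $\delta:=e\wedge f\wedge u$. After replacing $u,r_k$ by $cu,c^{-1}r_k$ for a suitable $c$, we may assume $\delta\wedge r_0\wedge r_1\wedge r_2=1$.

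We claim that $b_0,b_1$ is a basis of $A\cap T$. Wedging with $f$ is injective on $A$, since $[f]\notin Z$. It sends $b_0,b_1,b_2$ to the basis $-\delta\wedge r_0,-\delta\wedge r_1,-\delta\wedge r_2$ of $f\wedge T$. So $b_0,b_1,b_2$ are independent and their span contains $A\cap T$. Now $b_0,b_1\in T$ because $\eta_0,\eta_1,\eta_2\in U\wedge V$. On the other hand $\bar\eta_3\notin W$, so $e\wedge b_2=e\wedge f\wedge\eta_3$ is not in $\delta\wedge R$, and $b_2\notin T$. This proves the claim.

Lemma \ref{plane} thus applies. For $k=0,1$ we have
\[ v_i\wedge b_k=e\wedge f\wedge(\eta_{k+1}-\lambda_i\eta_k)=\delta\wedge(r_{k+1}-\lambda_ir_k)\ , \]
and therefore
\[ \rho(v_i)=r_1\wedge r_2-\lambda_i\,r_0\wedge r_2+\lambda_i^2\,r_0\wedge r_1\ \neq\ 0\ . \]
This gives $(\eta_k,\rho(v_i))=\delta\wedge r_k\wedge\rho(v_i)=\lambda_i^k$ for $k=0,1,2$. Comparing with \eqref{euler}, the image of $\omega_i-\rho(v_i)$ lies in $W^\perp=W$. In other words $\omega_i-\rho(v_i)\in U\wedge V$, and so $a_i\equiv v_i\wedge\rho(v_i)$ modulo $T$. Lemma \ref{plane} now yields
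\begin{equation}\label{match}
G(v_i)=0\ ,\qquad a(v_i)=a_i\ ,\qquad dG_{v_i}(f)=\mu_{v_i,a_i}(f)=p'(\lambda_i)\ .
\end{equation}

\smallskip
\noindent
{\it Step 3: the curve.}
By \eqref{match}, the sextic forms $G$ and $\Phi$ agree on $L$. So the plane sextic $C:=\{G=0\}\subset\PP(U)$ meets $\ell$ transversally in $z_1,\dots,z_6$. As every component of $C$ meets $\ell$, the curve $C$ is reduced, and the open subset
\[ C^\circ:=\bigl\{[v]\in C\ \big\vert\ \rho(v)\neq0,\ dG_v\ne0\bigr\}\ , \]
which contains the $z_i$, is dense. Lemma \ref{plane}(i) shows that $C^\circ\subset Z$. Hence $G$ divides $\Phi\vert_U$, and restricting to $L$ we find $G=\Phi\vert_U$. In particular $C^\circ\subset Z^\circ$.

For $[v]\in C^\circ$, the form $\mu_{v,a(v)}$ is a multiple of $d\Phi_v$ by Lemma \ref{cover}(i). Both restrict to the non-zero form $dG_v$ on $U$ by Lemma \ref{plane}(ii), so they are equal. By Lemma \ref{cover}(ii), this means that
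\[ [v]\ \mapsto\ (v,a(v)) \]
is a section of $\pi$ over $C^\circ$. It sends $z_i$ to $x_i$ by \eqref{match}. Let $\wt C\subset X$ be the closure of its image, so that $\wt C\to C$ is an isomorphism over $C^\circ$. A hyperplane meeting $\PP(U)$ exactly in $\ell$ cuts out on $\wt C$ the divisor $x_1+\dots+x_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{S1}, we have to show that
\[ A^4(X)^-=\bigl(h\cdot A^3(X)\bigr)\cap A^4_{hom}(X)\ . \]

We begin with ``$\subset$''. Take $x_1,\dots,x_6$ as in Proposition \ref{six}, and put $d_i:=x_i-\iota(x_i)$. For $i\neq j$, subtract from the relation of the proposition the one where $\iota$ has been applied to $x_i$ and $x_j$. This gives $d_i+d_j\in h\cdot A^3(X)$, and hence
\[ 2d_1=(d_1+d_2)+(d_1+d_3)-(d_2+d_3)\ \in\ h\cdot A^3(X)\ . \]
As $Z$ is an integral sextic, a general line through a general point of $Z$ meets it in six distinct points. So $x-\iota(x)\in h\cdot A^3(X)$ for all $x$ in a dense open subset of $X$. Any zero-cycle can be moved into a given dense open subset, so these classes span $A^4(X)^-$. They have degree zero, which proves the inclusion.

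For ``$\supset$'', let $z=h\cdot\gamma$ have degree zero, and let $j\colon Z\hookrightarrow\PP^5$ be the inclusion. The one-cycle $j_\ast\pi_\ast\gamma$ has degree zero, so it vanishes in $A_1(\PP^5)$. The projection formula and the self-intersection formula \cite[Proposition 2.6(c)]{Fu} give
\[ 6\,\pi_\ast z=c_1(\OO_Z(6))\cap\pi_\ast\gamma=j^\ast j_\ast\pi_\ast\gamma=0\ \ \ \hbox{in}\ A_0(Z)\ . \]
Since $Z=X/\iota$, we conclude that $z+\iota_\ast z=\pi^\ast\pi_\ast z=0$ (see \cite[Example 1.7.6]{Fu}).
\end{proof}

\begin{remark}\label{credit}
\leavevmode
\begin{enumerate}
\item The argument for the easy inclusion ``$\supset$'' is essentially that of \cite{BL}. The contribution of this note is Proposition \ref{six} and its use for ``$\subset$''.

\item The planes $\PP(U)$ of Lemma \ref{plane} are points of the degeneracy locus underlying the EPW cube of Iliev--Kapustka--Kapustka--Ranestad \cite{IKKR}. Kapustka--Kapustka--Mongardi \cite{KKM} use the same pencil $A\cap T$ to attach three points of $Z$ to a general such plane.

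\item The linear algebra of Step 1 is classical. It is the computation behind the $32$ lines on Klein's model of a Kummer surface in $\PP^5$ and the $16$ lines on a quartic del Pezzo surface; see \cite{Ed}, \cite{Sk}.

\item The splitting over $C$ was suggested by the description of the double cover through rulings of singular quadrics \cite{IM}, \cite{DK}: a line on a quartic del Pezzo surface selects a ruling in each singular quadric containing the surface. Lines on such del Pezzo surfaces also appear, for another purpose, in \cite[Section 7]{LMV}.

\item The method of \cite{BL} gives the finer inclusion $A^4(X)^-\subset h^2\cdot A^2(X)$, which the theorem does not require and which we do not reprove. This inclusion also follows from a recent statement on correspondences, quoted in \cite[Section 1.1]{LMV} as [FLMV26, Theorem 12.5]. We know that statement only through the quotation.
\end{enumerate}
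\end{remark}

\section{Some consequences}

For completeness, we record how the description of $S_1A^4(X)$ in \cite{BL} follows.

\begin{corollary}[\cite{BL}]
Let $X$ be a double EPW sextic, and $o_X:=\frac1{12}h^4$.

\noindent
(i) One has $S_1A^4(X)=\QQ\,o_X\oplus A^4(X)^-$. This is the image of $A^4(X)$ under the projector $\frac12(\Delta_X-\Gamma_\iota)+X\times o_X$.

\noindent
(ii) The involution $\iota$ acts as $-1$ on $S_1A^4(X)/\QQ\,o_X$, and as $+1$ on $A^4(X)/S_1A^4(X)$.
\end{corollary}

\begin{proof}
The class $o_X$ is $\iota$-invariant of degree $1$, and lies in $S_1A^4(X)$ by Corollary \ref{S1}. Theorem \ref{main} then gives the direct sum in (i), which implies (ii). The two summands of the correspondence in (i) are orthogonal projectors, with images $A^4(X)^-$ and $\QQ\,o_X$ on zero-cycles.
\end{proof}

\end{document}
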